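\documentclass[aps,preprintnumbers,amsmath,amssymb]{revtex4}

\begin{document}
\baselineskip=0.8 cm
\title{\bf Unlimited energy extraction from a Konoplya-Zhidenko rotating non-Kerr black hole with a finite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\baselineskip=0.6 cm
\begin{center}
{\bf Abstract}
\end{center}

We study energy extraction from superspinning Konoplya-Zhidenko black holes. The efficiency of the Penrose process is known to diverge as the deformation parameter $\eta$ tends to zero, when the horizon shrinks onto the singularity. We find that energy extraction is unlimited already for a fixed black hole with a regular nonextremal horizon. In an explicit open region of parameters, a massless scalar test field has infinitely many exponentially growing modes. The region contains all holes with $M<a\leq\sqrt{65}M/8$ and $0<\eta<\eta_2$, where $\eta_2$ is the value at which the horizon radius jumps. It also contains an interval of $\eta$ below $\eta_2$ for every $M<a<2M/\sqrt3$. For a dense set of holes in this region, the superradiant amplification factor is infinite at a real frequency. Moreover, a single collision of two particles falling from infinity has an efficiency which diverges as $(\eta_2-\eta)^{-1/2}$ while the horizon radius stays finite.
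\end{abstract}
\maketitle

\section{Introduction}

Since the first detection of gravitational waves \cite{GW}, it has become possible to test whether astrophysical black holes have the Kerr geometry required by the no-hair theorem. Such tests are usually made with non-Kerr metrics, which agree with the Kerr one far from the hole and contain an extra deformation parameter \cite{JP}. One of the simplest is the metric of Konoplya and Zhidenko \cite{KZ}. For a positive deformation parameter $\eta$, it has a horizon even when the rotation parameter $a$ exceeds the mass $M$.

The rotational energy of a black hole can be extracted by particles through the Penrose process \cite{Pen} and by waves through superradiance \cite{BCP}. For the Konoplya-Zhidenko black hole, Long, Chen, Wang and Jing \cite{Long} obtained the maximum efficiency of a particle decay,
\begin{equation}\label{old}
\epsilon_{\max}=\frac12\Big(\sqrt{1+a^2/r_H^2}-1\Big),
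\end{equation}
where $r_H$ is the horizon radius. They pointed out that it diverges as $\eta\to0^+$ for $a>M$, as a similar efficiency does in the Johannsen-Psaltis spacetime \cite{Liu}. However, it is finite for every given black hole, and in that limit $r_H\to0$ and the curvature on the horizon diverges.

Later work has treated magnetic reconnection \cite{Long2} and waves in this spacetime. Franzin, Liberati and Oi \cite{FLO} computed amplification factors, which they found to become large for very high spin or very small positive $\eta$. From the shape of the ergoregion they expected some superspinning holes to be unstable, and left this question open. Instabilities of massive scalar fields were studied in Refs.~\cite{FLO,SR}. Recently, Siqueira, Fontana and Richartz \cite{SFR} found numerically that a spin-2 operator on this background has growing modes in part of the superspinning region, while the electromagnetic test modes which they examined are damped.

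In this paper we show analytically that energy extraction can be unlimited for a fixed black hole, with neither a mirror \cite{PT} nor a field mass to confine the waves. We give an explicit open region $\mathcal U$ of parameters with three properties.
\begin{itemize}
\item[(i)] Every hole in $\mathcal U$ has a growing massless scalar mode for each sufficiently large azimuthal number.
\item[(ii)] For a dense set of holes in $\mathcal U$, the amplification factor is infinite at a real frequency. For a generic hole in $\mathcal U$ it has no upper bound.
\item[(iii)] The efficiency of a single collision exceeds $300\%$ throughout $\mathcal U$, and diverges on a part of the boundary where Eq.~(\ref{old}) stays finite.
\end{itemize}
The waves in (i) and (ii) are trapped between two potential barriers. Pani \textit{et al.} \cite{Pani} observed that a balance between two such barriers controls the stability of a Kerr superspinar with an absorbing surface. Trapping near a stable photon orbit also produces a charged instability of hairy black holes \cite{Guo}, and Moschidis \cite{Mos} obtained real and growing modes on specially constructed deformations of the Kerr metric. Here the balance is decided by an exact identity for the two tunnelling actions. The collision in (iii) adapts to a black hole the mechanism found by Patil \textit{et al.} \cite{Patil} for the Kerr naked singularity.

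In Sec.~II we describe the region $\mathcal U$ and its stable photon orbits, and derive the identity. Sec.~III deals with the collision, Sec.~IV with the growing modes and Sec.~V with the amplification factor. A summary follows in Sec.~VI.

\section{Horizon and stable photon orbits of a Konoplya-Zhidenko rotating non-Kerr black hole}

The Konoplya-Zhidenko metric \cite{KZ} can be written as
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\, d\phi)^2+\frac{\sin^2\theta}{\Sigma}\big[a\,dt-(r^2+a^2)d\phi\big]^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),
\end{equation}
with
\begin{equation}
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2Mr+a^2-\frac{\eta}{r}.
\end{equation}
We take $M,a,\eta>0$, so that all real zeros of $\Delta$ are positive. The largest is $r_H$, which we assume to be simple. The angular velocity of the horizon is $\Omega_H=a/(r_H^2+a^2)$.

When the other two zeros form a complex pair $r_0\pm i\sigma$, one has
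\begin{eqnarray}
&&r\Delta=(r-r_H)\big[(r-r_0)^2+\sigma^2\big],\nonumber\\
&&2M=r_H+2r_0,\qquad a^2=r_0^2+2r_0r_H+\sigma^2,\qquad \eta=r_H(r_0^2+\sigma^2).
\end{eqnarray}
We define the region $\mathcal U$ by
\begin{equation}\label{U}
\mathcal U:\qquad 0<r_H<r_0,\qquad 0<64M^2\sigma^2<r_0(r_0-r_H)(r_0+r_H)^2 .
\end{equation}
The last inequality is equivalent to $r_0^2-r_H^2>8M\sqrt{\Delta(r_0)}$. In units $r_0=1$, with $b=r_H/r_0$, it reads
\begin{equation}\label{Ub}
64\sigma^2<\frac{(1-b)(1+b)^2}{(1+b/2)^2}=1-\frac{(5/4+b)\,b^2}{(1+b/2)^2}.
\end{equation}
The right-hand side lies between $1-5b^2/4$ and $1$. Hence $\mathcal U$ is connected, and in it $\sigma^2<1/64$ and $\sigma^2<1-b$. All its holes are superspinning, since $a^2-M^2=b-b^2/4+\sigma^2$.

For $M<a<2M/\sqrt3$, the horizon radius jumps at \cite{Long}
\begin{equation}
\eta_2=\frac{2}{27}\Big(2M+\sqrt{4M^2-3a^2}\Big)^2\Big(M-\sqrt{4M^2-3a^2}\Big).
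\end{equation}
For $0<\eta<\eta_2$ there is a single real zero $r_H<2M/3$, so that $b<1$. As $\eta\to\eta_2^-$ one has $\sigma\to0$, while $r_H\to\frac23(M-\sqrt{4M^2-3a^2})>0$. Thus $\mathcal U$ contains an interval of $\eta$ below $\eta_2$ for each such $a$. If $a^2\leq65M^2/64$, then $64\sigma^2\leq1-63b+65b^2/4<1-5b^2/4$. In this case $\mathcal U$ contains the whole range $0<\eta<\eta_2$.

A photon with energy $E>0$, angular momentum $L$ and Carter constant $\beta^2E^2$ obeys $\Sigma^2\dot r^2=E^2Q(r)$, where
\begin{equation}
Q=k^2-\beta^2\Delta,\qquad k=r^2-s,\qquad s=aL/E-a^2 .
\end{equation}
We call $(\beta,s)$ a \textit{trapping pair} if $r^2-\beta\sqrt\Delta$ has a local maximum with the value $s$ at some $r_c>r_H$, and
\begin{equation}\label{trap}
r_H^2<s<a\beta .
\end{equation}
The first inequality is the superradiance condition $E<\Omega_HL$. The second says that the polar motion is allowed.

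For a trapping pair, $r_c>\sqrt s$ is a zero of $Q$ of even order. The monic quintic $rQ$ is positive at $r=0$, at $r_H$ and near $+\infty$. It is negative near $-\infty$, at $\sqrt s$ and just beyond $r_c$. This accounts for all five roots, so that
\begin{equation}\label{fac}
Q=\Big(1+\frac{\rho_*}{r}\Big)(r-r_1)(r-r_c)^2(r-r_2),\qquad r_H<r_1<\sqrt s<r_c<r_2 .
\end{equation}
Moreover $\rho_*>\sqrt s$, because $Q(-\sqrt s)<0$. The photon therefore moves on a stable spherical orbit at $r_c$. One barrier separates it from the horizon and another from infinity. We introduce the actions of these barriers and a third integral over negative $r$,
\begin{equation}
S_1=\int_{r_1}^{r_c}\frac{\sqrt{-Q}}{\Delta}dr,\qquad S_2=\int_{r_c}^{r_2}\frac{\sqrt{-Q}}{\Delta}dr,\qquad I=\int_{-\rho_*}^{0}\frac{\sqrt{-Q}}{\Delta}dr .
\end{equation}

To relate them, let $Y$ be the branch of $\sqrt Q$ which is analytic off the cuts $[-\rho_*,0]$ and $[r_1,r_2]$, with $Y=r^2+O(1)$ at infinity. On the upper side of the cuts, $Y=-i\sqrt{-Q}$ on $(-\rho_*,0)$ and on $(r_1,r_c)$, and $Y=+i\sqrt{-Q}$ on $(r_c,r_2)$.

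We count the zeros of $k+Y$ by the argument principle. Along a large circle its argument increases by $4\pi$. Along the upper side of $[r_1,r_2]$ it starts on the negative real axis, passes below the origin to the positive axis at $r_c$, and returns to the positive axis through the upper half-plane. This gives $\pi$, and a full clockwise circuit of the cut gives $2\pi$. Around the other cut $k+Y$ never meets the negative real axis, since $k(-\rho_*)>0$ and $Y$ behaves as a positive multiple of $r^{-1/2}$ near zero. That cut contributes nothing. Thus $k+Y$ has three zeros.

Since $(k+Y)(k-Y)=\beta^2\Delta$, these are exactly the three zeros of $\Delta$. It follows that $(k+Y)/\Delta$ is analytic off the cuts. It vanishes at $r=0$ and equals $2+4M/r+O(r^{-2})$ at infinity. Shrinking a large circle onto the cuts gives $8\pi iM=-2i(S_2-S_1-I)$, that is,
\begin{equation}\label{id}
S_2-S_1=I-4\pi M .
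\end{equation}
The inner barrier is the more transparent one precisely when $I>4\pi M$.

Let us now show that this happens for every hole in $\mathcal U$. For $4M\leq\beta\leq8M$ we set
\begin{equation}\label{sb}
s(\beta)=\max_{r_H\leq r\leq2r_0}\big(r^2-\beta\sqrt\Delta\big).
\end{equation}
By Eq.~(\ref{U}), the bracket exceeds $r_H^2$ at $r_0$. It equals $r_H^2$ at $r_H$. It is smaller than $r_H^2$ at $2r_0$, because $\Delta(2r_0)>r_0(2r_0-r_H)/2$ gives $4r_0^2-r_H^2<4M\sqrt{\Delta(2r_0)}$. The maximum is therefore interior. For $r\geq3r_0/2$ one has $\Delta>r_0^2/12$, which implies $s<3r_0^2<3M^2<a\beta$. Hence $(\beta,s(\beta))$ is a trapping pair. By Eq.~(\ref{fac}) the maximum is unique and nondegenerate, so $s$ is analytic in $\beta$ and in the parameters of the hole.

In the rest of this section we put $M=1$. With $D(\rho)=\Delta(-\rho)$,
\begin{equation}\label{I}
I=\int_0^{\rho_*}\sqrt{\beta^2-\frac{(\rho^2-s)^2}{D}}\;\frac{d\rho}{\sqrt D},\qquad
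(\rho+1)^2<D<\frac{65}{64}\,\frac{(\rho+2/3)^3}{\rho}.
\end{equation}
The lower bound uses $a>M$. The upper bound uses $\sigma^2<r_0^2/64$ and the inequality of arithmetic and geometric means.

Take first $\beta=8$. Since $0<s<3$, the ratio $|\rho^2-s|/\sqrt D$ is at most $16/5$, $36/7$ and $64/9$ on $[0,4]$, $[4,6]$ and $[6,8]$, respectively. The first square root in Eq.~(\ref{I}) then exceeds $7.3$, $6.1$ and $3.6$. A primitive of $\sqrt\rho\,(\rho+2/3)^{-3/2}$ is
\begin{equation}
2\,{\rm arsinh}\sqrt{3\rho/2}-2\sqrt{3\rho/(3\rho+2)},
\end{equation}
and its increments on the three intervals exceed $1.40$, $0.33$ and $0.25$. Therefore
\begin{equation}\label{I8}
I\big|_{\beta=8}>0.99\,(7.3\times1.40+6.1\times0.33+3.6\times0.25)>13>4\pi .
\end{equation}
For $\beta=4$, the upper bound on $D$ gives $Q(-10)>0$. Thus $\rho_*<10$ and $I<4\ln11<4\pi$.

Finally, $ds/d\beta=-\sqrt{\Delta(r_c)}$, where $\sqrt{\Delta(r_c)}=(r_c^2-s)/\beta<1<\sqrt D$. On the interval of integration this gives
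\begin{equation}
\frac{d}{d\beta}\big[\beta^2D-(\rho^2-s)^2\big]\geq2\beta\sqrt D\,\Big(\sqrt D-\sqrt{\Delta(r_c)}\Big)>0 ,
\end{equation}
so that $dI/d\beta>0$. The substitution $\rho=\rho_*u$ shows that $I$ is analytic in all parameters. We conclude that each hole in $\mathcal U$ has a unique threshold $\beta_*\in(4M,8M)$, which depends analytically on the hole, such that
\begin{equation}\label{thr}
S_1<S_2\quad\mbox{for}\quad\beta_*<\beta\leq8M,\qquad\quad S_1>S_2\quad\mbox{for}\quad4M\leq\beta<\beta_* .
\end{equation}

\section{Energy extraction by collisional Penrose process}

We first consider particles, for a hole in $\mathcal U$ and in units $r_0=1$. An equatorial geodesic with rest mass $\mu$ satisfies
\begin{equation}
r^4\dot r^2=P^2-\Delta(X^2+\mu^2r^2),\qquad X=L-aE,\qquad P=r^2E-aX,
\end{equation}
and it is future directed when $P>0$. Take two particles falling from rest at infinity, with $\mu=E=1$ and $X=b^2/a$. Then $P=r^2-b^2$ and
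\begin{equation}
r^4\dot r^2=\Big(1-\frac br\Big)(r^2+X^2)\Big[\frac{r(r-b)(r+b)^2}{r^2+X^2}-(r-1)^2-\sigma^2\Big].
\end{equation}
For $r\geq1$ the square bracket exceeds $r(r-b)-(r-1)^2-\sigma^2\geq1-b-\sigma^2>0$. On $[b,1]$ it has a positive derivative and starts from a negative value. The first particle thus passes $r=1$, turns at a simple zero outside the horizon, and comes back. By a translation in $t$ and $\phi$, we let it meet the second, ingoing particle at $r=1$.

The total radial momentum vanishes there. Let the collision produce two photons $3$ and $4$ with zero radial momentum, and write $d=\sqrt{\Delta(1)}=\sigma\sqrt{1-b}$. The mass-shell conditions and the conservation of $P$ and $X$ are solved by
\begin{equation}
P_{3,4}=1-b^2\pm\frac{b^2d}{a},\qquad X_{3,4}=\pm\frac{P_{3,4}}{d},\qquad E_{3,4}=P_{3,4}\Big(1\pm\frac ad\Big).
\end{equation}
Both $P_3$ and $P_4$ are positive, because $1-b^2>dX$ for the incident particles. Since $d<a$, photon $4$ has negative energy.

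It remains to check where the photons go. Put $x=r-1$. For $x>0$, using $d>\sigma^2$, we have
\begin{equation}
\frac{P_3(r)^2}{X_3^2}=\big[d+(a+d)(r^2-1)\big]^2\geq d^2+4adx+4a^2x^2>d^2+\sigma^2bx+x^2\geq\Delta .
\end{equation}
For $b\leq r<1$, using $1-r^2\geq|x|\geq x^2$, we have
\begin{equation}
\frac{P_4(r)^2}{X_4^2}=\big[d+(a-d)(1-r^2)\big]^2\geq d^2+(a^2-d^2)x^2>d^2+(1-b)x^2\geq\Delta .
\end{equation}
Both radial potentials have a simple zero at $r=1$. Hence photon $3$ escapes to infinity and photon $4$ enters the horizon. The efficiency is
\begin{equation}\label{eff}
\epsilon=\frac{E_3}{2}-1=\frac12\Big(1-b^2+\frac{b^2d}{a}\Big)\Big(1+\frac ad\Big)-1>4aM-1>3,
\end{equation}
where we used $1-b^2>8Md$. As $\eta\to\eta_2^-$ at fixed $M$ and $a$, one has $r_0\Delta(r_0)\simeq\eta_2-\eta$. Restoring the units,
\begin{equation}\label{div}
\epsilon\simeq\frac{a\,(r_0^2-r_H^2)}{2r_0^{3/2}\sqrt{\eta_2-\eta}}\to\infty .
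\end{equation}
In the same limit Eq.~(\ref{old}) tends to the finite value $r_0/(2r_H)$. As an example, the hole with $r_0=1$, $b=1/2$ and $\sigma=1/10$ lies in $\mathcal U$ and has $a\approx1.134M$, $\eta\approx0.259M^3$. For it, Eq.~(\ref{old}) gives about $100\%$ and Eq.~(\ref{eff}) about $700\%$.

\section{Energy extraction by growing modes of a massless scalar field}

The efficiency (\ref{eff}) is still finite for each given hole. We now show that waves remove this restriction. With $\Phi=e^{-i\omega t+im\phi}\Theta(\theta)R(r)$, the equation $\Box\Phi=0$ separates into \cite{FLO}
\begin{eqnarray}
&&-\frac{1}{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{d\Theta}{d\theta}\Big)+\Big(\frac{m}{\sin\theta}-a\omega\sin\theta\Big)^2\Theta=\lambda\Theta,\label{ang}\\
&&(\Delta R')'+(V-\lambda)R=0,\qquad V=\frac{K^2}{\Delta},\qquad K=(r^2+a^2)\omega-am .\label{rad}
\end{eqnarray}
Let $dr_*=(r^2+a^2)dr/\Delta$. We denote by $R_H$ and $R_\infty$ the solutions with
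\begin{equation}
R_H\simeq e^{-i(\omega-m\Omega_H)r_*}\quad(r\to r_H),\qquad R_\infty\simeq\frac{e^{i\omega r_*}}{r}\quad(r\to\infty).
\end{equation}
They are analytic for ${\rm Im}\,\omega>0$ wherever $\lambda$ is, and continuous up to real $\omega\neq0,m\Omega_H$. Put $z=\Delta R'/R$ and $F=|R|^2\,{\rm Im}\,z$. A mode is a frequency at which $z_H=z_\infty$. For real $0<\omega<m\Omega_H$ the flux $F$ is independent of $r$, and it is positive for both solutions:
\begin{equation}\label{flux}
F_H=|K(r_H)|,\qquad F_\infty=\omega .
\end{equation}

Fix any trapping pair and set $\Omega=a/(s+a^2)$. By Eq.~(\ref{trap}), $0<\Omega<\Omega_H$ and $\beta\Omega>1-a\Omega>0$. We take $m\to\infty$ with $\omega=m\Omega+O(1)$ and $\ell=jm+O(1)$, where
\begin{equation}\label{j}
j=1+\frac1\pi\int\Big[\beta^2\Omega^2-\Big(\frac1{\sin\theta}-a\Omega\sin\theta\Big)^2\Big]^{1/2}d\theta
\end{equation}
and the integral extends between the two zeros of the bracket. All estimates below are uniform when the hole and the trapping pair run continuously over a compact family.

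For real $\omega$, the potential in Eq.~(\ref{ang}) is a single well with two simple turning points. Its eigenvalues $\lambda_\ell$ therefore obey the Bohr-Sommerfeld rule \cite{Olver,Yang},
\begin{equation}
\int\Big[\lambda_\ell-\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2\Big]^{1/2}d\theta=\Big(\ell-m+\frac12\Big)\pi+O(m^{-1}).
\end{equation}
Thus $\lambda=(m\beta\Omega)^2+O(m)$, and the neighbouring eigenvalues lie at a distance of order $m$. A complex shift $\nu$ of the frequency adds to the operator a bounded term of norm $O(m|\nu|)$. By analytic perturbation theory \cite{Kato}, $\lambda$ is then analytic in a disc $|\nu|\leq\delta$ with $\delta$ independent of $m$, and
\begin{equation}\label{lam}
\lambda(\omega+\nu)=\lambda(\omega)-2a\langle m-a\omega\sin^2\theta\rangle\,\nu+O(m\nu^2).
\end{equation}
Here the average is taken with the weight $|\Theta|^2\sin\theta$, and it is positive.

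In the radial equation, $V-\lambda=m^2\Omega^2Q/\Delta+O(m)$ on compact intervals outside the horizon. Write $\Delta_c=\Delta(r_c)$ and define $\kappa>0$ by $\Omega^2Q/\Delta^2\simeq-\kappa^2(r-r_c)^2$. For real $\omega$, $V$ has a local maximum $V_c(\omega)$ at a point $r_c+O(1/m)$. The quantity $e=(V_c-\lambda)/(m\kappa\Delta_c)$ is bounded at $\omega=m\Omega$. Its derivative with respect to $\omega$ lies between two positive constants, by Eq.~(\ref{lam}) and $K(r_c)>0$. Hence $e=1$ at a unique real frequency $\omega_m=m\Omega+O(1)$. Let $r_m$ be the position of the maximum at this frequency.

From now on $\omega=\omega_m+\nu$, with $\nu$ in the half-disc
\begin{equation}
\mathcal D=\{|\nu|\leq\delta,\ {\rm Im}\,\nu\geq0\}.
\end{equation}
In the variable $\xi=\sqrt{m\kappa}\,(r-r_m)$, Eq.~(\ref{rad}) becomes
\begin{equation}\label{web}
\frac{d^2R}{d\xi^2}+(e_m-\xi^2)R=0,\qquad e_m=1+\gamma_m\nu+O(\nu^2),
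\end{equation}
up to terms whose coefficients tend to zero on bounded intervals of $\xi$. The real numbers $\gamma_m$ lie between two positive constants.

We next follow $R_H$ and $R_\infty$ to the well. There are no turning points in $(r_H,r_1)$ or $(r_2,\infty)$. Away from $r_1$ and $r_2$, the Liouville-Green error integral in $r_*$ is $O(1/m)$ up to the ends of these intervals. The imaginary part of the wave number is ${\rm Im}\,\nu\geq0$ plus a term with bounded integral. So $R_H$ and $R_\infty$ are single travelling WKB waves there, uniformly in $\mathcal D$ (Ref.~\cite{Olver}, Chap.~6).

The simple turning points $r_1$ and $r_2$ are displaced by $O(1/m)$, which is negligible on the Airy scale $m^{-2/3}$. The connection formula (Ref.~\cite{Olver}, Chap.~11) then gives, with relative error $o(1)$ in the solutions and their derivatives,
\begin{equation}\label{airy}
R_H\propto{\rm Bi}(\zeta_1)-i\,{\rm Ai}(\zeta_1),\qquad R_\infty\propto{\rm Bi}(\zeta_2)+i\,{\rm Ai}(\zeta_2).
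\end{equation}
Here $\zeta_1$ and $\zeta_2$ are positive multiples of $m^{2/3}(r-r_1)$ and $m^{2/3}(r_2-r)$, and the moduli of the prefactors lie between fixed powers of $m$. The function ${\rm Ai}^2+{\rm Bi}^2$ has a positive derivative, and ${\rm Ai}\,{\rm Bi}'-{\rm Ai}'\,{\rm Bi}=1/\pi$. Consequently ${\rm Re}\,z_H$ and ${\rm Im}\,z_H$ at $r_1^+=r_1+m^{-2/3}$ are positive and of order $m^{2/3}$. The same holds for $-{\rm Re}\,z_\infty$ and ${\rm Im}\,z_\infty$ at $r_2^-=r_2-m^{-2/3}$.

Every solution of Eq.~(\ref{rad}) satisfies
\begin{equation}
\big({\rm Re}\,\Delta\bar RR'\big)'=\Delta|R'|^2+{\rm Re}(\lambda-V)|R|^2 .
\end{equation}
The right-hand side is positive on $[r_1^+,r_2^-]$, except possibly in a bounded interval $|\xi|\leq C$. Thus $|R_H|$ increases from $r_1^+$ to $\xi=-C$, and $|R_\infty|$ increases from $r_2^-$ inwards to $\xi=C$.

Normalize $R_H$ by $|R|^2+|dR/d\xi|^2=1$ at $\xi=0$. Any limit of it as $m\to\infty$ solves Weber's equation (\ref{web}) and is bounded as $\xi\to-\infty$. It must therefore be the solution which decays there, whose logarithmic derivative at $\xi=0$ is $2\Gamma(\frac{3-e}{4})/\Gamma(\frac{1-e}{4})$. The same argument applies to $R_\infty$, with the opposite sign. For small $\delta$ and large $m$, neither solution vanishes at $r_m$, and uniformly in $\mathcal D$
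\begin{equation}\label{G}
G_m(\nu)\equiv\frac{z_H(r_m)-z_\infty(r_m)}{\Delta_c\sqrt{m\kappa}}=\frac{4\,\Gamma(\frac{3-e_m}{4})}{\Gamma(\frac{1-e_m}{4})}+o(1)=-\sqrt\pi\,\gamma_m\nu+O(\nu^2)+o(1).
\end{equation}
We fix $\delta$ so small that the $O(\nu^2)$ term is less than half of the linear one.

The error in Eq.~(\ref{G}) is too large to decide on which side of the real axis a mode lies, but the flux decides it. The WKB continuation of Eq.~(\ref{airy}) into the barrier gives
\begin{equation}
\ln|R_H(r_c-h)|=m\Omega\int_{r_1}^{r_c-h}\frac{\sqrt{-Q}}{\Delta}dr+o(m)
\end{equation}
for each fixed small $h>0$. Between $r_c-h$ and $r_m$, the modulus cannot decrease by more than a bounded factor, as we have just shown. By Gronwall's inequality, its logarithm increases by at most $O(mh)$. Letting $h\to0$, and treating $R_\infty$ in the same way, we get
\begin{equation}\label{amp}
|R_H(r_m)|=e^{m\Omega S_1+o(m)},\qquad |R_\infty(r_m)|=e^{m\Omega S_2+o(m)} .
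\end{equation}
For real $\nu$ one has exactly ${\rm Im}\,z=F/|R|^2$, with the fluxes (\ref{flux}). Therefore
\begin{equation}\label{ImG}
{\rm Im}\,G_m(\nu)=e^{-2m\Omega S_1+o(m)}-e^{-2m\Omega S_2+o(m)},\qquad-\delta\leq\nu\leq\delta .
\end{equation}

Suppose that $S_1<S_2$, and go counterclockwise around $\mathcal D$. Along the diameter, $G_m$ passes from the right half-plane to the left half-plane, and by Eq.~(\ref{ImG}) it stays above the real axis. Along the arc, its argument differs from that of $-\nu$ by less than $\pi/3$, so it returns below the origin. The winding number is one. Hence $G_m$ has exactly one zero in $\mathcal D$, and this zero has ${\rm Im}\,\nu>0$. If $S_1>S_2$, the diameter is also mapped below the origin and there is no zero.

The growth rate follows from Eqs.~(\ref{ang}) and (\ref{rad}), which imply
\begin{equation}
F(r_1^+)-F(r_2^-)={\rm Im}\,\omega\int_{r_1^+}^{r_2^-}\Big[\frac{2(r^2+a^2)\,{\rm Re}\,K}{\Delta}+2a\langle m-a\,{\rm Re}\,\omega\,\sin^2\theta\rangle\Big]|R|^2dr .
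\end{equation}
Normalize the mode by $R(r_m)=1$. The bracket is $O(m)$, and near $r_c$ it is positive and of order $m$. The mode is bounded, and it is exponentially small away from $r_c$. The integral thus lies between two positive powers of $m$. By Eqs.~(\ref{airy}) and (\ref{amp}), the two fluxes on the left are $e^{-2m\Omega S_1+o(m)}$ and $e^{-2m\Omega S_2+o(m)}$. Together with the identity (\ref{id}), this gives the following result.

\textit{If a Konoplya-Zhidenko black hole has a trapping pair with $I>4\pi M$, then for every sufficiently large $m$ the massless scalar field has a mode with}
\begin{equation}\label{rate}
{\rm Re}\,\omega=m\Omega+O(1),\qquad{\rm Im}\,\omega=e^{-2m\Omega S_1+o(m)}>0 .
\end{equation}
\textit{By Eq.~(\ref{I8}), this applies to every hole in $\mathcal U$.}

Such a mode is smooth on the future horizon and decays exponentially at spatial infinity. Its initial data on a slice crossing the horizon therefore have finite energy. The energy outside any fixed sphere enclosing the ergoregion is positive, and it is proportional to $e^{2t\,{\rm Im}\,\omega}$. Thus the ratio of the extracted energy to the energy of the seed grows without bound, with $M$, $a$ and $\eta$ all held fixed. Physically, the trapped wave gains energy by sending negative energy through the inner barrier faster than it loses energy through the outer one.

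\section{Amplification of scalar waves scattered by the black hole}

The direct analogue of the Penrose efficiency for a wave sent in from infinity is the amplification factor $Z_{\ell m}(\omega)$, the ratio of the outgoing to the incoming energy flux minus one. For $0<\omega<m\Omega_H$, write $R_H=A_{\rm out}R_\infty+A_{\rm in}\bar R_\infty$. Then
\begin{equation}\label{Z}
Z_{\ell m}=\frac{|A_{\rm out}|^2}{|A_{\rm in}|^2}-1=\frac{4\,{\rm Im}\,z_H\;{\rm Im}\,z_\infty}{|z_H-z_\infty|^2}.
\end{equation}
The numerator is positive, so $Z_{\ell m}$ is infinite at a real zero of $G_m$. Such zeros are known in optics as spectral singularities \cite{Most}. We will produce one by varying the hole at fixed $\ell$ and $m$ so that $S_2-S_1$ changes sign.

Along the family (\ref{sb}), $\Omega$ increases with $\beta$, and Eq.~(\ref{j}) gives $dj/d\beta>0$. Let $j_*$ be the value of $j$ at the threshold $\beta_*$. It is an analytic function on $\mathcal U$, and we first show that it is not constant.

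Take $r_0=1$, $0<b<1/4$ and $\sigma\to0$. For $1\leq r\leq2$ and $\beta\geq4M$ one has $\beta\sqrt{1-b/r}>r+1$. Hence the maximum (\ref{sb}) tends to $s=1$, and $I$ tends to
\begin{equation}
I_0(\beta,b)=\int_0^{\rho_*}\Big[\beta^2\Big(1+\frac b\rho\Big)-(\rho-1)^2\Big]^{1/2}\frac{\rho\,d\rho}{(\rho+1)(\rho+b)} .
\end{equation}
This expression is analytic for all $\beta>1$ and $b>0$. It has a positive derivative in $\beta$ and tends to infinity with $\beta$. Since $\rho_*\leq1+\beta\sqrt{1+b}$, it satisfies
\begin{equation}\label{I0}
I_0\leq\beta\ln\big(2+\beta\sqrt{1+b}\big).
\end{equation}
The equation $I_0=4\pi M=2\pi(2+b)$ therefore has a unique root $\bar\beta(b)>1$, analytic for all $b>0$. Inserting this root and $\Omega=\sqrt{1+2b}/(2+2b)$ into Eq.~(\ref{j}) defines an analytic function $\bar j(b)$. For $b<1/4$ it is the limit of $j_*$ as $\sigma\to0$.

As $b\to\infty$, Eq.~(\ref{I0}) forces $\bar\beta/\sqrt b\to\infty$, and so $\bar\beta\Omega\to\infty$. Dropping the term $a\Omega\sin\theta$ in Eq.~(\ref{j}) shows that $\bar j\geq\bar\beta\Omega$. Thus $\bar j$ is unbounded, and by analyticity it is not constant on $(0,1/4)$. It follows that $j_*$ is not constant on $\mathcal U$. Since $\mathcal U$ is connected, $j_*$ is not constant on any open subset of it.

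In any such subset we can now choose a short path of holes, labelled by $\tau\in[0,1]$, and a number $J$ with $j_*(0)<J<j_*(1)$. If the path is short enough, the equation $j=J$ determines a continuous function $\beta(\tau)\in(4M,8M)$. By Eq.~(\ref{thr}), $S_1<S_2$ at $\tau=0$ and $S_1>S_2$ at $\tau=1$.

Take $\ell=\lfloor Jm\rfloor$ with $m$ large, and consider the continuous function $G_m(\nu,\tau)$ on the rectangle $[-\delta,\delta]\times[0,1]$. By Eq.~(\ref{G}), its real part has opposite signs on the sides $\nu=\pm\delta$. By Eq.~(\ref{ImG}), its imaginary part has opposite signs on the sides $\tau=0$ and $\tau=1$. Its winding number along the boundary is therefore nonzero, and $G_m$ vanishes inside the rectangle.

For the corresponding hole, $Z_{\ell m}$ is infinite at a real superradiant frequency. As it is finite at $\nu=\pm\delta$, it also takes arbitrarily large finite values. For every $N$, the holes for which some $Z_{\ell m}(\omega)$ exceeds $N$ thus form a dense subset of $\mathcal U$, and this subset is open by continuity. Baire's theorem then yields the following result.

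\textit{The holes for which some $Z_{\ell m}$ is infinite at a real frequency are dense in $\mathcal U$. Moreover, $\sup_{\ell,m,\omega}Z_{\ell m}(\omega)=\infty$ for all holes in a dense $G_\delta$ subset of $\mathcal U$.}

\section{Summary}

We have shown that unlimited energy extraction from a Konoplya-Zhidenko black hole does not require the singular limit $\eta\to0^+$. Every hole in the region (\ref{U}) has a stable photon orbit whose inner barrier is more transparent than its outer one. As a consequence, a massless scalar field has infinitely many growing modes and extracts an unbounded amount of energy. For a dense set of these holes, the amplification factor is infinite at a real frequency. For particles, one collision gives the efficiency (\ref{eff}), which diverges as $\eta\to\eta_2^-$ at a finite horizon radius.

Like Eq.~(\ref{old}), these results neglect the backreaction on the metric, which must eventually stop the extraction. The region $\mathcal U$ is sufficient for the instability, and we do not claim that it is the largest one. We have not determined the smallest unstable $m$. Since the rate (\ref{rate}) is exponentially small at large $m$, the low multipoles would have to be computed before the instability could be used to constrain superspinning black-hole candidates.

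\end{document}
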